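\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\w}{\omega}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\Inv}{\operatorname{Inv}}

\title{Categorically compact groups are totally minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A topological group $X$ is {\em $c$-compact} if for every topological group $Y$ the projection $X\times Y\to Y$ maps closed subgroups onto closed subgroups; $X$ is {\em $h$-complete} if all its continuous homomorphic images are Ra\u\i kov complete. We prove that if all closed subgroups of $X$ are $h$-complete, then every continuous surjective homomorphism from $X$ to a topological group is open. In particular, every $c$-compact group is totally minimal. The proof rests on a chain condition for closed normal subgroups. We also prove that every non-discrete $c$-compact group contains a Cantor set, and we construct a maximally almost periodic $h$-complete group which is neither compact nor minimal. These results answer two questions from the problem list of Dikranjan and Shakhmatov, a problem of Luk\'acs, and two problems of Banakh.
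\end{abstract}
\maketitle

\section{Introduction and Main Results}

Several basic theorems of General Topology describe compact spaces through their maps to other spaces. A continuous image of a compact space in a Hausdorff space is closed. The projection along a compact factor is a closed map. A continuous bijection from a compact space onto a Hausdorff space is a homeomorphism. In the category of topological groups each of these statements turns into a definition, and one would like to know which implications between them survive without compactness.

All topological groups and group topologies in this paper are Hausdorff, unless stated otherwise. The identity of a group is denoted by $e$, and {\em complete} means Ra\u\i kov complete.

\begin{definition}
A topological group $X$ is called
\begin{itemize}
\item {\em $h$-complete} if for every continuous homomorphism $f:X\to Y$ to a topological group $Y$ the image $f[X]$ is closed in $Y$;
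\item {\em hereditarily $h$-complete} if every closed subgroup of $X$ is $h$-complete;
\item {\em categorically compact} (briefly, {\em $c$-compact}) if for every topological group $Y$ the projection $X\times Y\to Y$ maps closed subgroups onto closed subgroups;
\item {\em minimal} if $X$ admits no strictly coarser group topology;
\item {\em totally minimal} if every continuous surjective homomorphism from $X$ to a topological group is open.
\end{itemize}
\end{definition}

The graph of a continuous homomorphism defined on a closed subgroup is closed, so we have the implications
$$\mbox{compact $\Ra$ $c$-compact $\Ra$ hereditarily $h$-complete $\Ra$ $h$-complete $\Ra$ complete.}$$

These notions were studied by Dikranjan and Uspenskij \cite{DU}, Luk\'acs \cite{L,Lbook} and Banakh \cite{Ban}, among others. For minimal groups we refer to the survey \cite{DM}. Dikranjan and Uspenskij asked whether every $c$-compact group is compact. Klyachko, Olshanskii and Osin \cite{KOO} answered this in the negative by constructing infinite discrete $c$-compact groups. Their examples are minimal and discrete, so they do not decide the following two weaker questions, recorded by Dikranjan and Shakhmatov in {\em Open Problems in Topology II} \cite[\S4]{DS}.

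\begin{question}\label{q:min} Is every $c$-compact group minimal?
\end{question}

\begin{question}\label{q:seq} Does every non-discrete $c$-compact group contain a non-trivial convergent sequence?
\end{question}

We recall the two strongest partial answers to Question~\ref{q:min} known to us. A topological group is {\em $\w$-narrow} if it is covered by countably many translates of any neighborhood of the identity. Dikranjan and Uspenskij \cite[3.6]{DU} proved that closed separable subgroups of $c$-compact groups are totally minimal. Banakh \cite{Ban} extended their result as follows.

\begin{theorem}\label{t:B} Every $\w$-narrow $h$-complete group is totally minimal.
\end{theorem}

The next theorem is due to Luk\'acs \cite[\S2]{L}.

\begin{theorem}\label{t:L} A continuous surjective homomorphism $f:X\to Y$ from a hereditarily $h$-complete group $X$ is open if $Y$ has countable tightness or is a $k$-group.
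\end{theorem}

Each of these theorems puts a restriction on the domain or on the range. Luk\'acs \cite[\S3]{L} asked whether at least all metrizable hereditarily $h$-complete groups are totally minimal. We show that no restriction is needed.

Our strategy has a parallel in the work of Banakh and Bardyla \cite{BB} on categorically closed semigroups, where closedness is played against a chain condition. There, an infinite chain produces a filter whose limit lies outside the semigroup \cite[Lemma~5.1]{BB}. In the other direction, a failure of closedness is converted by induction into a strictly decreasing chain in a semilattice \cite[Lemma~4.1]{BB}. Our proof has two similar steps, with chains of closed subgroups of length $\w_1$ in place of infinite chains of idempotents. The first step is the following chain condition, which is our main tool.

\begin{theorem}\label{t:chain} Let $X$ be a hereditarily $h$-complete group and $(N_\alpha)_{\alpha<\w_1}$ be a decreasing family of closed normal subgroups of $X$. Assume that all quotient groups $X/N_\alpha$ are Polish and that $N_\delta=\bigcap_{\alpha<\delta}N_\alpha$ for every limit ordinal $\delta<\w_1$. Then for every $G_\delta$-subgroup $P$ of $X$ the family $(PN_\alpha)_{\alpha<\w_1}$ is eventually constant.
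\end{theorem}

The subgroup $P$ is not assumed to be normal, and this is essential for the application. In the second step we show that a strictly coarser group topology would produce a chain violating Theorem~\ref{t:chain}. This gives the main result of the paper, which answers Question~\ref{q:min} and the problem of Luk\'acs.

\begin{theorem}\label{t:main} Every hereditarily $h$-complete group is totally minimal. In particular, every $c$-compact group is totally minimal.
\end{theorem}

\begin{corollary}\label{c:char} A topological group $X$ is hereditarily $h$-complete if and only if every closed subgroup of $X$ is totally minimal and has all its Hausdorff quotient groups complete.
\end{corollary}

A topological group is {\em balanced} if it has a base at the identity consisting of conjugation-invariant sets. For countable discrete groups the next corollary was proved in \cite[5.5]{DU}, and for $\sigma$-compact groups in \cite[\S4]{L}.

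\begin{corollary}\label{c:SIN} A locally compact balanced group is $c$-compact if and only if all its closed subgroups are totally minimal.
\end{corollary}

Shakhmatov \cite{Sh} constructed non-discrete totally minimal groups without non-trivial convergent sequences. So total minimality alone does not settle Question~\ref{q:seq}. It is answered by our second result.

\begin{theorem}\label{t:Cantor} Every non-discrete hereditarily $h$-complete group contains a topological copy of the Cantor set, and hence a non-trivial convergent sequence.
\end{theorem}

A topological group is {\em maximally almost periodic} if it admits a continuous injective homomorphism to a compact group. Banakh \cite[\S1]{Ban} considered groups whose images under all continuous injective homomorphisms are closed. He asked whether every such group is minimal, and whether every maximally almost periodic group of this kind is compact. Both answers are negative, even for $h$-complete groups.

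\begin{theorem}\label{t:example} There exists a maximally almost periodic $h$-complete group which is neither minimal nor compact.
\end{theorem}

Thus the word ``hereditarily'' cannot be removed from Theorem~\ref{t:main}, and ``$\w$-narrow'' cannot be removed from Theorem~\ref{t:B}.

After some preparation in Section~\ref{s:filters}, we prove Theorem~\ref{t:chain} in Section~\ref{s:chain}, and Theorem~\ref{t:main} with its corollaries in Section~\ref{s:main}. Theorems~\ref{t:Cantor} and \ref{t:example} are proved in Sections~\ref{s:Cantor} and \ref{s:example}. All proofs are in ZFC, and Theorems~\ref{t:B} and \ref{t:L} are not used in them.

\section{The metrizable group of a family of neighborhoods}\label{s:filters}

In this section we describe the metrizable groups into which our groups will be mapped. The material is essentially known (see \cite{AT} and \cite[\S3]{DU}). We include proofs because we need to control which elements normalize a given family of neighborhoods.

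We use the following standard facts without further mention. A complete subgroup of a topological group is closed. A continuous homomorphic image of an $h$-complete group is $h$-complete, and hence complete. Hereditary $h$-completeness passes to closed subgroups and to continuous homomorphic images. A complete separable metrizable group is Polish, and a continuous surjective homomorphism between Polish groups is open.

Let $X$ be a topological group. A nonempty countable family $\V$ of symmetric neighborhoods of $e$ is called {\em admissible} if for any $U,V\in\V$ there exists $W\in\V$ with $WW\subseteq U\cap V$. In this case $\bigcap\V$ is a closed $G_\delta$-subgroup of $X$. For an admissible family $\V$ put
$$\Inv(\V)=\{x\in X:\forall V\in\V\;\exists W\in\V\;\;(xWx^{-1}\cup x^{-1}Wx\subseteq V)\}.$$

\begin{lemma}\label{l:adm} Let $X$ be a topological group.
\begin{enumerate}
\item For every admissible family $\V$ the set $\Inv(\V)$ is a closed subgroup of $X$ containing $\bigcap\V$.
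\item For every countable family $\W$ of symmetric neighborhoods of $e$ and every countable set $C\subseteq X$ there exists an admissible family $\V\supseteq\W$ with $C\subseteq\Inv(\V)$.
\item Let $\delta$ be a countable limit ordinal and $(\V_\alpha)_{\alpha<\delta}$ be an increasing sequence of admissible families. Then its union $\V$ is admissible. If $x\in\Inv(\V_\alpha)$ for all sufficiently large $\alpha<\delta$, then $x\in\Inv(\V)$.
\end{enumerate}
\end{lemma}

\begin{proof} (1) Since $\V$ is a filter base, $\Inv(\V)$ is a subgroup. Given $V\in\V$, choose $W\in\V$ with $WWW\subseteq V$. Every $x\in\bigcap\V$ satisfies $xWx^{-1}\cup x^{-1}Wx\subseteq V$, which shows that $\bigcap\V\subseteq\Inv(\V)$.

Now let $x$ belong to the closure of $\Inv(\V)$. Find $y\in\Inv(\V)$ with $x\in Wy\cap yW$, and then $W'\in\V$ with $yW'y^{-1}\cup y^{-1}W'y\subseteq W$. Both sets $xW'x^{-1}$ and $x^{-1}W'x$ are contained in $WWW\subseteq V$. Hence $x\in\Inv(\V)$.

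(2) We may assume that $e\in C$. Start with the family $\W\cup\{X\}$. For any two of its members $U,V$ and any $c\in C$, add a symmetric neighborhood $W$ of $e$ such that $WW\cup cWc^{-1}\cup c^{-1}Wc\subseteq U\cap V$. Repeat this $\w$ times and let $\V$ be the union of the resulting families.

(3) This follows directly from the definitions.
\end{proof}

Let $\V$ be admissible and $A$ be a subgroup of $\Inv(\V)$. The sets $A\cap V$, $V\in\V$, form a neighborhood base at $e$ of a possibly non-Hausdorff group topology on $A$. In this topology the closure of $\{e\}$ is the normal subgroup $A\cap\bigcap\V$. The quotient group by this subgroup is Hausdorff and first-countable, hence metrizable. We denote it by $A/\V$. The quotient homomorphism $q:A\to A/\V$ is continuous with respect to the original topology of $A$, and the sets $q[A\cap V]$, $V\in\V$, form a neighborhood base at the identity of $A/\V$.

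The next lemma is a special case of Guran's embedding theorem \cite[\S3.4]{AT}.

\begin{lemma}\label{l:Guran} Let $A$ be a separable topological group and $(U_n)_{n\in\w}$ be a sequence of neighborhoods of $e$ in $A$. There exists a continuous homomorphism $q$ from $A$ onto a separable metrizable group $Q$ such that each $U_n$ contains the preimage of a neighborhood of the identity of $Q$.
\end{lemma}

\begin{proof} Choose symmetric neighborhoods $W_n$ of $e$ with $W_nW_n\subseteq U_n$. By Lemma~\ref{l:adm}(2), there exists an admissible family $\V$ containing all $W_n$ such that $\Inv(\V)$ is dense in $A$. By Lemma~\ref{l:adm}(1), $\Inv(\V)=A$. The homomorphism $q:A\to A/\V$ satisfies $q^{-1}[q[W_n]]=W_n\cdot\bigcap\V\subseteq U_n$.
\end{proof}

The following open mapping lemma is due to Dikranjan and Uspenskij \cite[\S3]{DU}.

\begin{lemma}\label{l:open} Let $f:A\to M$ be a continuous homomorphism from a separable $h$-complete group onto a metrizable group. Then $M$ is Polish and $f$ is open.
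\end{lemma}

\begin{proof} Every metrizable continuous homomorphic image of $A$ is separable and complete, hence Polish. In particular, $M$ is Polish.

Let $U$ be a neighborhood of $e$ in $A$. By Lemma~\ref{l:Guran}, there are a continuous homomorphism $q:A\to Q$ to a metrizable group and a neighborhood $O$ of the identity of $Q$ with $q^{-1}[O]\subseteq U$. The subgroup $R=\{(q(a),f(a)):a\in A\}$ of $Q\times M$ is Polish, so the surjective projection $R\to M$ is open. It maps $R\cap(O\times M)$ into $f[U]$. Hence $f[U]$ is a neighborhood of the identity of $M$.
\end{proof}

\section{A chain condition for hereditarily $h$-complete groups}\label{s:chain}

In this section we prove Theorem~\ref{t:chain}. We first observe that in an $h$-complete group a filter generated by a chain of cosets cannot have its limit outside the group.

\begin{lemma}\label{l:thread} Let $X$ be an $h$-complete group, $\delta$ be a limit ordinal and $(N_\alpha)_{\alpha<\delta}$ be a decreasing family of closed normal subgroups of $X$. Then every decreasing family of cosets $(x_\alpha N_\alpha)_{\alpha<\delta}$ has nonempty intersection.
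\end{lemma}

\begin{proof} Consider the diagonal homomorphism $h:X\to\prod_{\alpha<\delta}X/N_\alpha$ and the point $y=(x_\alpha N_\alpha)_{\alpha<\delta}$. For every $\beta<\delta$ the points $h(x_\beta)$ and $y$ agree at all coordinates $\alpha\le\beta$. So $y$ lies in the closure of the closed set $h[X]$. Any $x\in h^{-1}(y)$ belongs to all the cosets.
\end{proof}

The idea of the proof of Theorem~\ref{t:chain} is that a single separable subgroup of $X$ maps onto all the groups $X/N_\alpha$, for the same reason that the cube $2^{\w_1}$ is separable. Inside a separable subgroup, $P$ can be replaced by a normal subgroup with a second-countable quotient.

\begin{proof}[Proof of Theorem~\ref{t:chain}] Put $X_\alpha=X/N_\alpha$. Let $\pi_\alpha:X\to X_\alpha$ and $p^\beta_\alpha:X_\beta\to X_\alpha$, for $\alpha\le\beta<\w_1$, be the natural homomorphisms. All of them are continuous, open and surjective.

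\begin{claim}\label{cl:limit} Let $\delta<\w_1$ be a limit ordinal. Every nonempty open subset of $X_\delta$ contains a set $(p^\delta_\alpha)^{-1}[O]$, where $\alpha<\delta$ and $O$ is a nonempty open subset of $X_\alpha$.
\end{claim}

\begin{proof} Since $N_\delta=\bigcap_{\alpha<\delta}N_\alpha$, the diagonal homomorphism from $X_\delta$ to the metrizable group $\prod_{\alpha<\delta}X_\alpha$ is injective. By Lemma~\ref{l:open}, it is a topological embedding. A basic open set of the product depends on finitely many coordinates. If $\alpha$ is the largest of them, then the preimage of this basic set in $X_\delta$ has the required form.
\end{proof}

\begin{claim}\label{cl:dense} There exists a countable set $D\subseteq X$ such that $\pi_\alpha[D]$ is dense in $X_\alpha$ for every $\alpha<\w_1$.
\end{claim}

\begin{proof} Call a sequence $(y_n)_{n\in\w}$ in a topological space {\em thick} if every nonempty open set contains $y_n$ for infinitely many $n$. By transfinite induction we construct thick sequences $(y_{\alpha,n})_{n\in\w}$ in the groups $X_\alpha$ such that
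$$p^\beta_\alpha(y_{\beta,n})=y_{\alpha,n}\quad\mbox{for all $\alpha\le\beta<\w_1$ and $n\in\w$}.$$
Begin with any thick sequence in the separable space $X_0$.

Assume that $(y_{\alpha,n})_{n\in\w}$ has been constructed, and write $p=p^{\alpha+1}_\alpha$. Let $(O_k)_{k\in\w}$ list a base of $X_{\alpha+1}$ consisting of nonempty open sets, with each set repeated infinitely often. The sets $p[O_k]$ are open and nonempty, so there are numbers $n_0<n_1<\dots$ with $y_{\alpha,n_k}\in p[O_k]$. For every $n$ choose $y_{\alpha+1,n}\in p^{-1}(y_{\alpha,n})$, taking this point in $O_k$ if $n=n_k$. The new sequence is thick.

Now let $\delta\le\w_1$ be a limit ordinal, and assume that the sequences have been constructed for all $\alpha<\delta$. For every $n\in\w$, Lemma~\ref{l:thread} gives a point $a_{\delta,n}\in X$ such that $\pi_\alpha(a_{\delta,n})=y_{\alpha,n}$ for all $\alpha<\delta$. If $\delta<\w_1$, put $y_{\delta,n}=\pi_\delta(a_{\delta,n})$. This sequence is thick by Claim~\ref{cl:limit}, and the induction continues. If $\delta=\w_1$, then $D=\{a_{\w_1,n}:n\in\w\}$ is the required set.
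\end{proof}

Let $A$ be the closed subgroup of $X$ generated by $D$. It is separable and $h$-complete. For every $\beta<\w_1$ the subgroup $\pi_\beta[A]$ is closed and dense in $X_\beta$. Therefore
\begin{equation}\label{eq:AN}
X=AN_\beta\quad\mbox{for all $\beta<\w_1$}.
\end{equation}

Since $A\cap P$ is a $G_\delta$-subgroup of $A$, Lemma~\ref{l:Guran} provides a continuous homomorphism $q$ from $A$ onto a separable metrizable group $Q$ with $\ker q\subseteq P$. The closed subgroups $A\cap N_\alpha$ are $h$-complete, so their images $q[A\cap N_\alpha]$ are closed in $Q$. A decreasing $\w_1$-sequence of closed sets in a second-countable space is eventually constant. Hence there exists $\alpha<\w_1$ such that $q[A\cap N_\alpha]=q[A\cap N_\beta]$ whenever $\alpha\le\beta<\w_1$. For such $\beta$ we get
$$A\cap N_\alpha\subseteq(\ker q)(A\cap N_\beta)\subseteq PN_\beta.$$
By \eqref{eq:AN} and the inclusion $N_\beta\subseteq N_\alpha$, we have $N_\alpha=(A\cap N_\alpha)N_\beta\subseteq PN_\beta$. Thus $PN_\alpha=PN_\beta$.
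\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

We first show that a closed $G_\delta$-subgroup remains large in every coarser group topology.

\begin{lemma}\label{l:Gdelta} Let $(X,\tau)$ be a hereditarily $h$-complete group and $\sigma\subseteq\tau$ be a group topology on $X$. For every closed $G_\delta$-subgroup $P$ of $(X,\tau)$ there exists an admissible family $\V$ in $(X,\sigma)$ such that $\bigcap\V\subseteq P$.
\end{lemma}

\begin{proof} The group $(P,\tau)$ is $h$-complete, so $P$ is $\sigma$-closed. Suppose that no admissible family in $(X,\sigma)$ has its intersection inside $P$.

By transfinite induction we construct admissible families $\V_\alpha$ in $(X,\sigma)$ and points $g_\alpha\in X$, $\alpha<\w_1$. Writing $K_\alpha=\bigcap\V_\alpha$, we require that
\begin{enumerate}
\item[(i)] $\V_\beta\subseteq\V_\alpha$ for $\beta<\alpha$, and $\V_\alpha=\bigcup_{\beta<\alpha}\V_\beta$ if $\alpha$ is a limit ordinal;
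\item[(ii)] $g_\beta\in\Inv(\V_\alpha)$ for all $\beta<\alpha$;
\item[(iii)] $g_\alpha\in K_\alpha\setminus PK_{\alpha+1}$.
\end{enumerate}

Put $\V_0=\{X\}$. Assume that $\V_\alpha$ and the points $g_\beta$, $\beta<\alpha$, have been constructed. By our supposition, there is a point $g_\alpha\in K_\alpha\setminus P$. Since $P$ is $\sigma$-closed, there is a symmetric $\sigma$-neighborhood $V$ of $e$ with $g_\alpha\notin PV$. By Lemma~\ref{l:adm}(2), there is an admissible family $\V_{\alpha+1}\supseteq\V_\alpha\cup\{V\}$ in $(X,\sigma)$ such that $\{g_\beta:\beta\le\alpha\}\subseteq\Inv(\V_{\alpha+1})$. As $K_{\alpha+1}\subseteq V$, condition (iii) holds. At a limit ordinal the family is determined by (i), and (ii) follows from Lemma~\ref{l:adm}(3). This completes the construction.

Let $S$ be the $\tau$-closed subgroup generated by $\{g_\alpha:\alpha<\w_1\}$, with the topology induced by $\tau$. Put $N_\alpha=S\cap K_\alpha$.

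\begin{claim}\label{cl:Polish} For every $\alpha<\w_1$ the subgroup $N_\alpha$ is closed and normal in $S$, and the quotient group $S/N_\alpha$ is Polish.
\end{claim}

\begin{proof} If $\beta<\alpha$, then $g_\beta\in\Inv(\V_\alpha)$ by (ii). If $\beta\ge\alpha$, then $g_\beta\in K_\beta\subseteq K_\alpha\subseteq\Inv(\V_\alpha)$. The subgroup $\Inv(\V_\alpha)$ is $\sigma$-closed and hence $\tau$-closed, so it contains $S$. Consequently, $N_\alpha$ is the kernel of the continuous homomorphism from $S$ onto the metrizable group $S/\V_\alpha$.

The group $S/N_\alpha$ is $h$-complete. It is also separable: since $g_\beta\in N_\alpha$ for $\beta\ge\alpha$, the images of the countably many points $g_\beta$, $\beta<\alpha$, generate a dense subgroup. By Lemma~\ref{l:open}, the continuous bijective homomorphism $S/N_\alpha\to S/\V_\alpha$ is a topological isomorphism onto a Polish group.
\end{proof}

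By (i), the family $(N_\alpha)_{\alpha<\w_1}$ is decreasing and $N_\delta=\bigcap_{\alpha<\delta}N_\alpha$ for limit ordinals $\delta$. So Theorem~\ref{t:chain} applies to the hereditarily $h$-complete group $S$ and its $G_\delta$-subgroup $S\cap P$. It yields $\alpha<\w_1$ such that
$$g_\alpha\in N_\alpha\subseteq(S\cap P)N_{\alpha+1}\subseteq PK_{\alpha+1}.$$
This contradicts (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}] A topological group is totally minimal if and only if all its Hausdorff quotient groups are minimal. Hereditary $h$-completeness passes to quotients, so it suffices to prove that every hereditarily h-complete group $(X,\tau)$ is minimal.

Let $\sigma\subseteq\tau$ be a group topology on $X$. Suppose that some $\tau$-neighborhood $U$ of $e$ is not a $\sigma$-neighborhood of $e$. Then in every $\sigma$-neighborhood $V$ of $e$ we can fix a point $c_V\in V\setminus U$.

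Choose a symmetric $\tau$-neighborhood $W$ of $e$ with $WW\subseteq U$, and an admissible family $\U$ in $(X,\tau)$ with $W\in\U$. Applying Lemma~\ref{l:Gdelta} to $P=\bigcap\U$, we find an admissible family $\V_0$ in $(X,\sigma)$ such that $\bigcap\V_0\subseteq W$. Using Lemma~\ref{l:adm}(2), choose admissible families $\V_0\subseteq\V_1\subseteq\cdots$ in $(X,\sigma)$ such that
$$\{c_V:V\in\V_n\}\subseteq\Inv(\V_{n+1})\quad\mbox{for all $n\in\w$}.$$
By Lemma~\ref{l:adm}(3), the family $\V=\bigcup_{n\in\w}\V_n$ is admissible, and $\Inv(\V)$ contains the countable set $C=\{c_V:V\in\V\}$.

Let $A$ be the $\tau$-closed subgroup generated by $C$, with the topology induced by $\tau$. It is separable and $h$-complete, and $A\subseteq\Inv(\V)$ by Lemma~\ref{l:adm}(1). By Lemma~\ref{l:open}, the homomorphism $q:A\to A/\V$ is open. Hence $q[A\cap V]\subseteq q[A\cap W]$ for some $V\in\V$. Then
$$\textstyle c_V\in A\cap V\subseteq W\cdot\bigcap\V\subseteq WW\subseteq U,$$
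contrary to the choice of $c_V$. Therefore $\sigma=\tau$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:char}] If $X$ is hereditarily $h$-complete, then so is each closed subgroup $H$ of $X$. Hence $H$ is totally minimal by Theorem~\ref{t:main}, and its quotient groups are complete. Conversely, let $H$ be a totally minimal group with complete quotient groups. Every continuous homomorphic image of $H$ is topologically isomorphic to a quotient group of $H$, and so is complete. Thus $H$ is $h$-complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:SIN}] By \cite[2.16]{DU}, a balanced group is $c$-compact if and only if it is hereditarily $h$-complete. Quotient groups of closed subgroups of a locally compact group are locally compact and hence complete. Now apply Corollary~\ref{c:char}.
\end{proof}

\section{Proof of Theorem~\ref{t:Cantor}}\label{s:Cantor}

We shall find a Cantor set in a Polish image of a closed subgroup and then lift it. The lifting method goes back to Haydon \cite{Hay} and uses the zero-dimensional selection theorem of Michael \cite{M}, in the following form. Let $F$ assign to each $t\in 2^\w$ a nonempty closed subset $F(t)$ of a Polish space $Q$. Assume that the set $\{t:F(t)\cap O\ne\emptyset\}$ is open for every open $O\subseteq Q$. Then there is a continuous map $s:2^\w\to Q$ with $s(t)\in F(t)$ for all $t$.

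\begin{lemma}\label{l:lift} Let $f:A\to M$ be a continuous homomorphism from a separable hereditarily $h$-complete group onto a metrizable group. For every continuous map $\varphi:2^\w\to M$ there exists a continuous map $\psi:2^\w\to A$ such that $f\circ\psi=\varphi$.
\end{lemma}

\begin{proof} By Lemmas~\ref{l:Guran} and \ref{l:open}, the topology of $A$ is generated by a family $(q_\xi:A\to Q_\xi)_{\xi<\kappa}$ of continuous homomorphisms onto Polish groups, and we may assume that $q_0=f$. For $1\le\alpha\le\kappa$ consider the homomorphism
$$h_\alpha=(q_\xi)_{\xi<\alpha}:A\to\prod_{\xi<\alpha}Q_\xi.$$
Its image $A_\alpha$ is closed in the product. By Theorem~\ref{t:main}, the map $h_\alpha:A\to A_\alpha$ is open. The map $h_\kappa:A\to A_\kappa$ is a topological isomorphism.

We construct continuous maps $\varphi_\xi:2^\w\to Q_\xi$, starting with $\varphi_0=\varphi$, so that for $1\le\alpha\le\kappa$ the map $\psi_\alpha=(\varphi_\xi)_{\xi<\alpha}$ takes values in $A_\alpha$.

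If $\alpha$ is a limit ordinal, this requirement follows from the earlier ones. Indeed, for $t\in2^\w$ and $1\le\beta<\alpha$ the point $\psi_\alpha(t)$ agrees on the coordinates $\xi<\beta$ with a point of $A_\alpha$. So it belongs to the closed set $A_\alpha$.

Assume that $\alpha<\kappa$ and that $\psi_\alpha:2^\w\to A_\alpha$ has been constructed. For $t\in 2^\w$ the set
$$F(t)=\{y\in Q_\alpha:(\psi_\alpha(t),y)\in A_{\alpha+1}\}$$
is nonempty and closed. For every open set $O\subseteq Q_\alpha$ the set
$$\{t\in2^\w:F(t)\cap O\ne\emptyset\}=\psi_\alpha^{-1}\big[h_\alpha[q_\alpha^{-1}[O]]\big]$$
is open. Let $\varphi_\alpha$ be a continuous selection of $F$, given by Michael's theorem. This completes the induction, and $\psi=h_\kappa^{-1}\circ\psi_\kappa$ is the required map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Cantor}] Let $X$ be a non-discrete hereditarily $h$-complete group. In every neighborhood $V$ of $e$ fix a point $c_V\ne e$. By Lemma~\ref{l:adm}(2), there are admissible families $\V_0\subseteq\V_1\subseteq\cdots$ such that
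$$\textstyle c_V\in\Inv(\V_{n+1})\setminus\bigcap\V_{n+1}\quad\mbox{for all $n\in\w$ and $V\in\V_n$}.$$
Put $\V=\bigcup_{n\in\w}\V_n$, and let $A$ be the closed subgroup generated by $\{c_V:V\in\V\}$. By Lemma~\ref{l:adm}, $A\subseteq\Inv(\V)$.

By Lemma~\ref{l:open}, the group $A/\V$ is Polish. It is not discrete, because each basic neighborhood $q[A\cap V]$ contains the non-identity element $q(c_V)$. So $A/\V$ has no isolated points, and there is a topological embedding $\varphi:2^\w\to A/\V$. By Lemma~\ref{l:lift}, $\varphi$ lifts to a continuous map $\psi:2^\w\to A$. This map is injective and hence is a topological embedding of the compact space $2^\w$.
\end{proof}

\section{Proof of Theorem~\ref{t:example}}\label{s:example}

Let $K$ be the automorphism group of the binary rooted tree $2^{<\w}$. It acts transitively on the set $2^\w$ of branches. For $n\in\w$ let $L_n$ be the subgroup fixing all vertices of level $n$. The subgroups $L_n$ form a neighborhood base at $e$ of the usual compact group topology $\sigma$ on $K$.

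For a finite set $F\subseteq2^\w$ consider the $\sigma$-closed subgroup
$$K_F=\{g\in K:\forall x\in F\;\;(gx=x)\}.$$
Since $gK_Fg^{-1}=K_{gF}$, these subgroups form a neighborhood base at $e$ of a group topology $\tau$ on $K$.

If every vertex of level $n$ lies on a branch from $F$, then $K_F\subseteq L_n$. Hence $\sigma\subseteq\tau$, and $(K,\tau)$ is maximally almost periodic. The $\tau$-open subgroups $K_{\{x\}}$ have infinite index. So $(K,\tau)$ is not compact, and it is not minimal because $\tau\ne\sigma$. It remains to prove that $(K,\tau)$ is $h$-complete.

\begin{lemma}\label{l:complete} The group $(K,\tau)$ is complete.
\end{lemma}

\begin{proof} A Cauchy filter $\F$ in $(K,\tau)$ is also Cauchy in $(K,\sigma)$, so it $\sigma$-converges to some $g\in K$. For every finite set $F\subseteq2^\w$ the filter $\F$ contains a left coset of $K_F$. This coset is $\sigma$-closed, so it contains $g$ and equals $gK_F$. Hence $\F$ converges to $g$ in the topology $\tau$.
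\end{proof}

In the next lemma we conjugate stabilizers of finite sets by small elements. Ghadernezhad and de la Nuez Gonz\'alez \cite{GN} used arguments of this kind to classify coarser group topologies on automorphism groups of homogeneous structures, including isometry groups of Urysohn spaces.

\begin{lemma}\label{l:gap} Every group topology $\rho$ on $K$ with $\sigma\subseteq\rho\subseteq\tau$ is equal to $\sigma$ or to $\tau$.
\end{lemma}

\begin{proof} The subgroups $K_{\{x\}}$, $x\in2^\w$, are pairwise conjugate. If one of them is $\rho$-open, then all of them are, and $\rho=\tau$. So assume that none is $\rho$-open. Being $\rho$-closed, these subgroups are then nowhere dense in $(K,\rho)$.

Let $U$ be a $\rho$-neighborhood of $e$. Choose a symmetric $\rho$-neighborhood $W$ of $e$ with $W^4\subseteq U$, and a finite set $F\subseteq 2^\w$ with $K_F\subseteq W$. The set $\{g\in K:gF\cap F\ne\emptyset\}$ is a finite union of cosets of the subgroups $K_{\{x\}}$, $x\in F$, so it is nowhere dense. Hence there exists $g\in W$ with $gF\cap F=\emptyset$. Choose $n\in\w$ such that no vertex of level $n$ lies both on a branch from $F$ and on a branch from $gF$.

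Take any $f\in L_n$. It preserves each subtree rooted at a vertex of level $n$. Let $f_1\in L_n$ agree with $f$ on those subtrees whose roots lie on branches from $F$, and be the identity on the other ones. Then
$$f_1\in K_{gF}=gK_Fg^{-1}\subseteq W^3\quad\mbox{and}\quad f_1^{-1}f\in K_F\subseteq W.$$
So $f\in W^4\subseteq U$. Thus $L_n\subseteq U$, which proves that $\rho=\sigma$.
\end{proof}

Now let $f:(K,\tau)\to Y$ be a continuous homomorphism to a topological group. Consider its graph $\Gamma$ as a subgroup of $(K,\sigma)\times Y$. The isomorphism $K\to\Gamma$, $x\mapsto(x,f(x))$, induces on $K$ a group topology $\rho$ with $\sigma\subseteq\rho\subseteq\tau$. By Lemmas~\ref{l:complete} and \ref{l:gap} and the compactness of $\sigma$, the group $\Gamma$ is complete. Hence it is closed in $(K,\sigma)\times Y$. The projection along the compact factor $(K,\sigma)$ is a closed map, so $f[K]$ is closed in $Y$. Therefore $(K,\tau)$ is $h$-complete, and Theorem~\ref{t:example} is proved.

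\begin{remark} One can see directly that $(K,\tau)$ is not hereditarily $h$-complete. The adding machine generates an infinite cyclic subgroup of $K$ acting freely on $2^\w$. This subgroup is $\tau$-discrete and hence $\tau$-closed. It is not $\sigma$-closed, because a compact group cannot be countably infinite.
\end{remark}

\section{Some open problems}

Our proofs use $c$-compactness only through hereditary $h$-completeness, and they do not decide the following problem of Luk\'acs \cite{L}.

\begin{question} Is every hereditarily $h$-complete group $c$-compact?
\end{question}

The group constructed in Section~\ref{s:example} is not locally compact. We do not know whether Theorem~\ref{t:example} has a locally compact counterpart.

\begin{question} Is every locally compact $h$-complete group minimal? Is this true for discrete groups?
\end{question}

\end{document}
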